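\documentclass[reqno,12pt]{amsart}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{Mthm}{Main Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{ex}[thm]{Example}
\newcommand{\p}{\partial}
\newcommand{\lm}{\lambda}
\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\ga}{\gamma}
\newcommand{\C}{\mathbb{C}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\tw}{\widetilde{W}}
\DeclareMathOperator*{\res}{res}

\begin{document}

\title[Frobenius manifolds of $\tw^{(k,k+1)}(A_l)$]
{A short construction of the Frobenius manifolds of the extended affine Weyl groups $\tw^{(k,k+1)}(A_l)$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 53D45; Secondary 32M10}
\keywords{Extended affine Weyl group, Frobenius manifold, superpotential}

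\begin{abstract}
We give a short, self-contained proof of Zuo's theorems on the Frobenius manifold structure of the orbit space of $\tw^{(k,k+1)}(A_l)$ and on its Landau--Ginzburg superpotential. The inverse function of the superpotential satisfies a second order equation because the Riemann sphere has no nonzero holomorphic differential. This equation yields both the existence of the potential and its form.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The associativity equations of two dimensional topological field theory go back to E.~Witten and to R.~Dijkgraaf, E.~Verlinde and H.~Verlinde (\cite{W,DVV}). B.~Dubrovin (\cite{Du}) recast their solutions as Frobenius manifolds, and found one with polynomial potential on the orbit space of each finite Coxeter group. With Y.~Zhang (\cite{DZ}) he treated affine Weyl groups extended along one marked simple root. D.~Zuo (\cite{Zuo}) then marked two adjacent roots of $A_l$ and obtained potentials containing a logarithm.

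Throughout, $1\le k<l$ and $m=l-k$. The orbit space $\M$ of Zuo's group $\tw^{(k,k+1)}(A_l)$ has coordinates $y^1,\dots,y^l,e^{y^{l+1}},e^{y^{l+2}}$ and carries a bilinear form $g$ on its cotangent bundle; the definitions are recalled in Section~\ref{s2}. Put
\[
d_j=\frac jk\quad(1\le j\le k),\qquad d_j=\frac{l+1-j}{m}\quad(k<j\le l),\qquad d_{l+1}=d_{l+2}=0,
\]
\begin{equation}\label{eE}
e=\frac{\p}{\p y^k}+\frac{\p}{\p y^{k+1}},\qquad
E=\sum_{j=1}^l d_jy^j\frac{\p}{\p y^j}+\frac1k\frac{\p}{\p y^{l+1}}+\frac1m\frac{\p}{\p y^{l+2}}.
\end{equation}
The two main results of \cite{Zuo} are as follows (see Theorems \ref{main} and \ref{hur}).

\begin{Mthm}\label{mt1}
The space $\M$ has exactly one Frobenius manifold structure of charge $1$ such that
\begin{enumerate}
\item its intersection form is $g$, and its invariant metric on the cotangent bundle is $\mathcal L_eg$;
\item its unity is $e$ and its Euler vector field is $E$.
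\end{enumerate}
In suitable flat coordinates $t^1,\dots,t^{l+2}$ on the universal covering of $\M$, its potential is
\[
F=\widehat F+\tfrac12(t^{k+1})^2\log t^{k+1},
\]
with $\widehat F$ a weighted homogeneous polynomial in $t^1,\dots,t^{l+2},e^{t^{l+1}},e^{t^{l+2}-t^{l+1}}$.
\end{Mthm}

The logarithm forces the multiplication to have a pole along $t^{k+1}=0$. Here, as in \cite{Zuo}, the structure is therefore holomorphic on $\M^\circ=\{t^{k+1}\ne0\}$ and meromorphic on $\M$.

\begin{Mthm}\label{mt2}
This Frobenius manifold is locally isomorphic to the Hurwitz space $\mathbb M_{k,m+1,1}$ of the superpotentials
\begin{equation}\label{Lam}
\Lambda(\varphi)=\frac{e^{i(k+1)\varphi}+a_1e^{ik\varphi}+\dots+a_{l+1}e^{-im\varphi}}{e^{i\varphi}-a_{l+2}},\qquad a_{l+1}a_{l+2}\ne0.
\end{equation}
\end{Mthm}

Two routes to these results are available. The one in \cite{Zuo} proves a Chevalley-type theorem, controls the Christoffel symbols of $g$, imports a nondegeneracy statement from \cite{DZ}, and reconstructs $F$ from a flat pencil of metrics. The other starts from Dubrovin's general theorem on Hurwitz spaces (\cite[Lecture 5]{Du}) and then determines the potential. In this way A.~Proserpio and I.~Strachan (\cite{PS}) expressed $F$ through the potential of \cite{DZ}, for any number of movable simple poles. Poles of higher order are treated in \cite{MZ,PvG}, and a general formula for Hurwitz potentials is given in \cite{Re}. One may ask:

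\emph{``Can both theorems be proved directly, without flat pencils, without the theory of Hurwitz spaces, and without the results of \cite{DZ}?''}

We show that they can. We write the basic invariants as one rational function $\lm(z)$ and expand $\psi=\log z$ in powers of $\lm$ at the three poles. The first coefficients are flat coordinates. A Liouville argument then gives
\[
D_\al D_\be\psi=-c_{\al\be}^\ga\,\p_\lm D_\ga\psi ,
\]
where $D_\al$ is the derivative at fixed $\lm$ and $c_{\al\be}^\ga$ are the structure constants. Differentiating this equation proves that a potential exists. Comparing its coefficients proves that all third derivatives of the potential but one are polynomials, and the last is a single residue. No canonical coordinates or Christoffel symbols occur, and no result of the cited papers is used.

The ingredients have a history. The residue formulae, and the reading of flat coordinates and derivatives of $F$ from expansions at the poles, come from \cite{DVV,Kr,Du,AK,DZ}. The superpotential is that of \cite{Zuo}, and its partial fraction form is used in \cite{PS}. The displayed equation is the Gauss--Manin equation of \cite{Du}. It is also a derivative of the open WDVV identity of A.~Alcolado (\cite{Alc}). G.~Almeida (\cite{Alm}) proved that identity for Hurwitz spaces by examining the poles of the expression in \eqref{om} below, taking the Frobenius structure as known. Our contribution is to prove the equation first and to derive from it the structure and the form of its potential.

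\section{The group $\tw^{(k,k+1)}(A_l)$ and its invariants}\label{s2}

We begin with the definitions of \cite{Zuo}. Let $V$ be the hyperplane $\sum v_b=0$ in $\mathbb R^{l+1}$, and let $\omega_1,\dots,\omega_l\in V$ be the fundamental weights of $A_l$, so that
\[
d_{i,j}:=(\omega_i,\omega_j)=\min(i,j)-\frac{ij}{l+1}.
\]
The group $\tw=\tw^{(k,k+1)}(A_l)$ acts on the points $(v,x_{l+1},x_{l+2})$ of $V\oplus\mathbb R^2$. It is generated by the affine Weyl group of $V$ and the translations by $(\omega_k,-1,0)$ and $(\omega_{k+1},0,-1)$. Let $\M$ be the quotient of the complexified space by $\tw$. With $\sigma_j$ the elementary symmetric polynomials, put
\begin{gather*}
y^{l+1}=2\pi ix_{l+1},\qquad y^{l+2}=2\pi ix_{l+2},\qquad p=e^{y^{l+1}},\qquad q=e^{y^{l+2}},\\
y^j=e^{d_{j,k}y^{l+1}+d_{j,k+1}y^{l+2}}\,\sigma_j(e^{2\pi iv_1},\dots,e^{2\pi iv_{l+1}}),\qquad 1\le j\le l.
\end{gather*}
The functions $y^1,\dots,y^l,p,q$ are invariant, and they identify $\M$ with $\C^l\times(\C^*)^2$. Indeed, $p$ and $q$ fix $x_{l+1},x_{l+2}$ up to the two translations. Once these are chosen, the $y^j$ fix the unordered numbers $e^{2\pi iv_b}$, that is, the affine Weyl orbit of $v$, and all values occur. (In \cite{Zuo}, $p$ and $q$ are called $\tilde y_{l+1}$ and $\tilde y_{l+2}$.) The form $g$ is induced on $T^*\M$ by the dual of the constant metric
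\begin{equation}\label{ds}
ds^2=4\pi^2\sum_{b=1}^{l+1}dv_b^2+d_{k,k}(dy^{l+1})^2+2d_{k,k+1}\,dy^{l+1}dy^{l+2}+d_{k+1,k+1}(dy^{l+2})^2 .
\end{equation}

Now let $z$ be a variable, $w=pq/z$, and
\begin{gather}
P(z)=z^k+y^1z^{k-1}+\dots+y^k,\qquad Q(w)=w^m+y^lw^{m-1}+\dots+y^{k+1},\notag\\
\lm(z)=\frac{zP(z)+p\,Q(w)}{z+p}.\label{lam}
\end{gather}
We write $\psi=\log z$ and $'=\p_\psi=z\p_z$. Vector fields on $\M$ act on $\lm$ at fixed $z$. We assign the degrees
\[
\deg y^j=d_j,\qquad \deg z=\deg p=\frac1k,\qquad \deg w=\deg q=\frac1m .
\]
Then $\lm$ is homogeneous of degree $1$, while $eP=eQ=1$. Hence
\begin{equation}\label{elam}
e\lm=1,\qquad E\lm=\lm-\tfrac1k\lm'.
\end{equation}

\begin{lem}\label{fac}
Let $\mu=\frac{(m+1)y^{l+1}+my^{l+2}}{l+1}$ and $z_b=e^{2\pi iv_b+\mu}$. Then
\[
\lm=\frac{(z+z_1)\cdots(z+z_{l+1})}{z^m(z+p)}.
\]
\end{lem}

\begin{proof}
Write $n_+=\max(n,0)$. We have $d_{j,k}=\frac{j(m+1)}{l+1}-(j-k)_+$ and $d_{j,k+1}=\frac{jm}{l+1}-(j-k-1)_+$. Therefore
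\begin{equation}\label{sig}
\begin{aligned}
\sigma_j(z_1,\dots,z_{l+1})&=y^jp^{(j-k)_+}q^{(j-k-1)_+}\qquad(1\le j\le l),\\
z_1\cdots z_{l+1}&=p^{m+1}q^m .
\end{aligned}
\end{equation}
These are the coefficients of the monic polynomial $z^m\bigl(zP(z)+pQ(pq/z)\bigr)$.
\end{proof}

\section{Two flat metrics on the orbit space $\M$}

In this section we construct the coordinates $t^\al$ and evaluate two residue pairings.

\subsection{The change of coordinates}
Divide $P$ by $z+p$ and $Q$ by $w+q$:
\[
P=(z+p)\sum_{j=0}^{k-1}f_jz^{k-1-j}+t^k,\qquad
Q=(w+q)\sum_{j=0}^{m-1}h_jw^{m-1-j}+t^k+t^{k+1}.
\]
Here $f_0=h_0=1$, and the remainders define $t^k$ and $t^{k+1}$. Since $\frac{p}{z+p}=\frac{w}{w+q}$, formula \eqref{lam} becomes
\begin{equation}\label{pf}
\lm=\sum_{j=0}^{k-1}f_jz^{k-j}+\sum_{j=0}^{m-1}h_jw^{m-j}+t^k+t^{k+1}\frac{p}{z+p}.
\end{equation}
Thus on $\M^\circ=\{t^{k+1}\neq0\}$ the function $\lm$ has poles of orders $k,m,1$ at $z=\infty,0,-p$. For $j\ge1$ take the constant terms
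\[
\xi_j=\frac kj\,[z^0]\,\lm^{j/k},\qquad \zeta_j=\frac mj\,[w^0]\,\lm^{j/m}
\]
of the expansions at $z=\infty$ and at $w=\infty$ respectively, where $\lm^{1/k}\sim z$ and $\lm^{1/m}\sim w$. By \eqref{pf} and the binomial series, $\xi_j$ and $\zeta_j$ lie in the ring
\[
\PP=\C[y^1,\dots,y^l,p,q]
\]
and are homogeneous of degrees $j/k$ and $j/m$. Moreover $\xi_k=t^k$ and $\zeta_m=t^k+t^{k+1}$. The remaining coordinates are
\begin{gather*}
t^j=\xi_j\quad(1\le j<k),\qquad t^{l+1-j}=\zeta_j\quad(1\le j<m),\\
t^{l+1}=y^{l+2},\qquad t^{l+2}=y^{l+1}+y^{l+2}.
\end{gather*}
Note that $q=e^{t^{l+1}}$ and $p=e^{t^{l+2}-t^{l+1}}$.

For $j<k$ the difference $\xi_j-f_j$ is a polynomial in $f_1,\dots,f_{j-1}$. For $j<m$ the difference $\zeta_j-h_j$ is a polynomial in $h_1,\dots,h_{j-1}$. So the changes $y\to(f,h,t^k,t^{k+1})\to t$ have polynomial inverses, and $\PP=\C[t^1,\dots,t^l,p,q]$. With $\p_\al=\p/\p t^\al$ we get
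\begin{equation}\label{eEt}
e=\p_k,\qquad E=\sum_{\al=1}^ld_\al t^\al\p_\al+\frac1m\p_{l+1}+\frac{l}{km}\p_{l+2},\qquad \p_{k+1}\lm=\frac p{z+p}.
\end{equation}

\begin{lem}\label{exp}
On $\M^\circ$ we have, for suitable branches of the logarithms,
\begin{align*}
\psi&=\tfrac1k\log\lm-\tfrac1k\textstyle\sum_{j\ge1}\xi_j\lm^{-j/k}&&\text{near }z=\infty,\\
\psi&=-\tfrac1m\log\lm+t^{l+2}+\tfrac1m\textstyle\sum_{j\ge1}\zeta_j\lm^{-j/m}&&\text{near }z=0,\\
\psi&=\pi i+t^{l+2}-t^{l+1}-t^{k+1}\lm^{-1}+O(\lm^{-2})&&\text{near }z=-p.
\end{align*}
In particular, the coefficient of each $\lm^{-s}$ with $0\le s\le1$ is an affine function of $t$.
\end{lem}

\begin{proof}
Near $\infty$ the function $\lm^{-1/k}$ is a local parameter, so $\psi=\frac1k\log\lm+\sum_{j\ge1}\kappa_j\lm^{-j/k}$. Computing the residue of $\lm^{j/k}d\psi$ in $z$ and in this parameter gives $-[z^0]\lm^{j/k}=j\kappa_j$. The same argument applies to $\log w=t^{l+2}-\psi$ near $z=0$. Near $-p$, formula \eqref{pf} gives $z=-p\,\bigl(1-t^{k+1}\lm^{-1}+O(\lm^{-2})\bigr)$.
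\end{proof}

\subsection{The residue pairings}
Let $X$ be a tangent vector to $\M^\circ$. At $\infty,0,-p$ the poles of $\lm'$ have orders exactly $k,m,2$, and those of $X\lm$ have orders at most $k-1,m,2$. Hence
\[
\lm'=\frac{R(z)}{z^m(z+p)^2},\qquad X\lm=\frac{N_X(z)}{z^m(z+p)^2},
\]
where $R$ and $N_X$ are polynomials, $\deg N_X<\deg R=l+2$ and $R(0)R(-p)\ne0$. The derivative of $\psi$ along $X$ at fixed $\lm$ is the rational function
\[
\psi_X=-\frac{X\lm}{\lm'}=-\frac{N_X}{R}.
\]
It vanishes at $\infty$ and is holomorphic away from the zeros of $R$. Its expansions at the poles of $\lm$ are obtained by applying $X$ to the coefficients in Lemma~\ref{exp}. Define
\begin{equation}\label{eta}
\eta(X,Y)=\sum_{R=0}\res\psi_X\psi_Y\,d\lm=\sum_{R=0}\res\frac{X\lm\;Y\lm}{\lm'}\,d\psi .
\end{equation}

\begin{prop}\label{flat}
We have
\[
\eta=\frac1k\sum_{j=1}^{k-1}dt^jdt^{k-j}+\frac1m\sum_{j=1}^{m-1}dt^{l+1-j}dt^{k+1+j}+2\,dt^kdt^{l+2}+2\,dt^{k+1}dt^{l+1}.
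\]
\end{prop}

\begin{proof}
At a pole of $\lm$ of order $n$, the residue of $\lm^{-j/n}d\lm$ is $-n\delta_{jn}$. By the residue theorem, $\eta(X,X)$ is the sum over the three poles of $n$ times the coefficient of $\lm^{-1}$ in $\psi_X^2$. By Lemma~\ref{exp} the three contributions are
\[
\frac1k\sum_{j=1}^{k-1}d\xi_j\,d\xi_{k-j},\qquad
\frac1m\sum_{j=1}^{m-1}d\zeta_j\,d\zeta_{m-j}+2\,dt^{l+2}d\zeta_m,\qquad
-2(dt^{l+2}-dt^{l+1})\,dt^{k+1},
\]
evaluated on $X$. Add them and use $\zeta_m=t^k+t^{k+1}$.
\end{proof}

So $\eta$ is nondegenerate, with constant components $\eta_{\al\be}$. Each index $\al$ has exactly one partner $\al^*$ with $\eta_{\al\al^*}\ne0$, and
\begin{equation}\label{dual}
d_\al+d_{\al^*}=1,\qquad k^*=l+2,\qquad (k+1)^*=l+1.
\end{equation}

\begin{prop}\label{int}
On the dense open subset $\mathcal U\subset\M^\circ$ where the $z_b$ are distinct,
\[
ds^2(X,Y)=\sum_{R=0}\res\psi_X\psi_Y\,\frac{d\lm}{\lm}=\sum_{R=0}\res\frac{X\lm\;Y\lm}{\lm\,\lm'}\,d\psi .
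\]
\end{prop}

\begin{proof}
The other poles of this differential lie among $-z_b,\,-p,\,0,\,\infty$. At these points $d\lm/\lm$ has residues $1,-1,-m,-k$, and $\psi_X$ takes the values $X\log z_b,\ Xy^{l+1},\ Xt^{l+2},\ 0$. Hence the right side is the metric
\[
-\sum_b(d\log z_b)^2+(dy^{l+1})^2+m(dy^{l+1}+dy^{l+2})^2 .
\]
Since $\sum v_b=0$, its first term is $4\pi^2\sum dv_b^2-(l+1)\,d\mu^2$. The coefficients of $(dy^{l+1})^2$, $2\,dy^{l+1}dy^{l+2}$ and $(dy^{l+2})^2$ are then $\frac{k(m+1)}{l+1}$, $\frac{km}{l+1}$ and $\frac{(k+1)m}{l+1}$, as in \eqref{ds}.
\end{proof}

\section{The Frobenius manifold structure on the orbit space $\M$}

From now on repeated upper and lower indices are summed, and indices are raised with $\eta$. Recall (\cite{Du}) that a Frobenius manifold of charge $1$ has a flat metric $\eta$ and a commutative associative product $\circ$ with flat unity. The tensor $c(X,Y,Z)=\eta(X\circ Y,Z)$ and its covariant derivative are symmetric, and the Euler field is affine and satisfies $\mathcal L_E\eta=\eta$ and $\mathcal L_Ec=2c$. The intersection form is $E^\ga c_\ga^{\al\be}$, and a potential is a function with third derivatives $c_{\al\be\ga}$. For the field $E$ in \eqref{eEt}, the condition $\mathcal L_Ec=2c$ reads
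\begin{equation}\label{hom}
Ec_{\al\be\ga}=(2-d_\al-d_\be-d_\ga)\,c_{\al\be\ga}.
\end{equation}

\subsection{The multiplication}
Fix a point of $\M^\circ$. As $\eta$ is nondegenerate, the map $X\mapsto N_X$ is injective. It is therefore a bijection onto the polynomials of degree less than $l+2$. Since $z$ and $z+p$ are invertible modulo $R$, the map $X\mapsto X\lm$ identifies the tangent space with the algebra $\C[z]/(R)$. Let $\circ$ be the resulting product. In other words,
\begin{equation}\label{prod}
\frac{X\lm\;Y\lm-(X\circ Y)\lm}{\lm'}\quad\text{has no poles outside }\{\infty,0,-p\}.
\end{equation}
This product is commutative and associative, and its unity is $e$ by \eqref{elam}. By \eqref{eta},
\begin{equation}\label{c}
c(X,Y,Z)=\sum_{R=0}\res\frac{X\lm\;Y\lm\;Z\lm}{\lm'}\,d\psi ,
\end{equation}
so $c$ is symmetric and holomorphic on $\M^\circ$.

\subsection{The equation for $\psi$}
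Write $\psi_\al=-\p_\al\lm/\lm'$. The operators
\[
D_\al=\p_\al+\psi_\al\p_\psi,\qquad \p_\lm=\frac1{\lm'}\,\p_\psi
\]
are the partial derivatives in the variables $(t,\lm)$. So they commute, and $D_\al\psi=\psi_\al$.

\begin{lem}\label{key}
$D_\al D_\be\psi=-c_{\al\be}^\ga\,\p_\lm\psi_\ga$.
\end{lem}

\begin{proof}
Consider the rational differential $\Omega=(D_\al D_\be\psi)\,d\lm+c_{\al\be}^\ga\,d\psi_\ga$ on the $z$-sphere. The chain rule gives
\[
\lm'\,D_\al\psi_\be=-\p_\al\p_\be\lm+\frac{(\p_\al\lm)'\,\p_\be\lm}{\lm'}+\p_\al\lm\Bigl(\frac{\p_\be\lm}{\lm'}\Bigr)',
\]
and hence
\begin{equation}\label{om}
\Omega=-\p_\al\p_\be\lm\;d\psi+d\Bigl(\frac{\p_\al\lm\;\p_\be\lm-c_{\al\be}^\ga\,\p_\ga\lm}{\lm'}\Bigr).
\end{equation}
By \eqref{prod}, $\Omega$ has no poles outside $\{\infty,0,-p\}$.

Now take one of these three points, a pole of $\lm$ of order $n$. The functions $\psi_\ga$ are holomorphic there. Second derivatives kill the affine coefficients in Lemma~\ref{exp}, so $D_\al D_\be\psi=O(\lm^{-1-1/n})$. As $\lm^{-1-1/n}d\lm=-n\,d(\lm^{-1/n})$, the differential $\Omega$ is holomorphic at this point too. A holomorphic differential on the sphere is zero.
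\end{proof}

\begin{prop}\label{pot}
\textup{(1)} The derivative $\p_\delta c_{\al\be\ga}$ is symmetric in its four indices.

\textup{(2)} $c_{k+1,k+1,k+1}=1/t^{k+1}$. Every other $c_{\al\be\ga}$ lies in $\PP$ and is homogeneous of degree $2-d_\al-d_\be-d_\ga$.
\end{prop}

\begin{proof}
(1) Apply $D_\delta$ to Lemma~\ref{key} and use that lemma again:
\[
D_\delta D_\al D_\be\psi=-(\p_\delta c_{\al\be}^\ga)\,\p_\lm\psi_\ga+c_{\al\be}^\ga c_{\ga\delta}^\epsilon\,\p_\lm^2\psi_\epsilon .
\]
The left side is symmetric in $\al$ and $\delta$, and by associativity so is the last term. Hence $\p_\lm\psi_X=0$ for $X=(\p_\delta c_{\al\be}^\ga-\p_\al c_{\delta\be}^\ga)\,\p_\ga$. Since $\psi_X$ vanishes at $\infty$, it is zero, and so $X=0$.

(2) Compare in Lemma~\ref{key} the coefficients of $\lm^{-1-j/k}$ at $\infty$ and of $\lm^{-1-j/m}$ at $0$:
\[
\p_\al\p_\be\,\xi_{k+j}=\frac jk\,c_{\al\be}^\ga\,\p_\ga\xi_j,\qquad
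\p_\al\p_\be\,\zeta_{m+j}=\frac jm\,c_{\al\be}^\ga\,\p_\ga\zeta_j .
\]
It follows that $c_{\al\be}^\ga=\p_\al\p_\be\theta^\ga$ for $1\le\ga\le l$, where
\begin{equation}\label{theta}
\begin{gathered}
\theta^j=\frac kj\,\xi_{k+j}\quad(1\le j\le k),\qquad \theta^{k+1}=\zeta_{2m}-\xi_{2k},\\
\theta^{l+1-j}=\frac mj\,\zeta_{m+j}\quad(1\le j<m).
\end{gathered}
\end{equation}
Each $\theta^\ga$ lies in $\PP$ and has degree $1+d_\ga$. By \eqref{dual}, this proves the claim for every $c_{\al\be\ga}$ having an index other than $k$ and $k+1$. It is also true for $c_{k\al\be}=\eta_{\al\be}$.

For the remaining component we use \eqref{eEt} and \eqref{c}. The differential $\bigl(\frac p{z+p}\bigr)^3d\psi/\lm'$ is holomorphic at $0$ and $\infty$. Near $-p$ we have $\lm'\sim t^{k+1}p^2/(z+p)^2$, so the residue there is $-1/t^{k+1}$. The residue theorem gives $c_{k+1,k+1,k+1}=1/t^{k+1}$.
\end{proof}

\subsection{The Frobenius manifold structure}
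We can now prove Main Theorem~\ref{mt1}.

\begin{thm}\label{main}
The data $(\eta,\circ,e,E)$ form a Frobenius manifold structure of charge $1$ on $\M^\circ$, with intersection form $g$ and with $\eta^{\al\be}=\mathcal L_eg^{\al\be}$. It has a potential $\widehat F+\frac12(t^{k+1})^2\log t^{k+1}$, where $\widehat F\in\PP[t^{l+1},t^{l+2}]$ is homogeneous of degree $2$ for the grading with $\deg t^{l+1}=\deg t^{l+2}=0$. No other Frobenius manifold structure of charge $1$ has the same $\eta,g,e,E$.
\end{thm}

\begin{proof}
\emph{The axioms.} By Proposition~\ref{flat}, \eqref{eEt} and \eqref{dual}, the metric $\eta$ is flat, $e$ is flat, $E$ is affine and $\mathcal L_E\eta=\eta$. Proposition~\ref{pot} gives the symmetry of $\nabla c$ and \eqref{hom}.

\emph{The two metrics.} By \eqref{elam}, $(E\circ X)\lm\equiv\lm\,X\lm$ modulo $R$. So Proposition~\ref{int} gives $ds^2(E\circ X,Y)=\eta(X,Y)$ on $\mathcal U$, that is,
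\[
g^{\al\be}=E^\ga c_\ga^{\al\be}.
\]
The right side lies in $\PP$ by Proposition~\ref{pot}, because $E^{k+1}=t^{k+1}$. By continuity the identity holds on all of $\M$. Since $c_k^{\al\be}=\eta^{\al\be}$ is constant,
\[
\mathcal L_eg^{\al\be}=\p_k(E^\ga c_\ga^{\al\be})=c_k^{\al\be}+E^\ga\p_\ga c_k^{\al\be}=\eta^{\al\be}.
\]

\emph{The potential.} The third derivative of $\frac12(t^{k+1})^2\log t^{k+1}$ is $1/t^{k+1}$. By Proposition~\ref{pot}, the tensor $c-(dt^{k+1})^3/t^{k+1}$ has components in $\PP$ and a symmetric derivative. A closed one-form with coefficients in $\PP[t^{l+1},t^{l+2}]$ has a primitive in that ring: integrate from the origin parallel to the axes of $t^1,\dots,t^l,y^{l+1},y^{l+2}$. Three such integrations produce $\widehat F$. Since $\p_\al$ lowers degrees by $d_\al$, we may replace $\widehat F$ by its component of degree $2$.

\emph{Uniqueness.} Let $\Delta$ be the difference of the tensors $c$ of two such structures. It is symmetric, has a symmetric derivative, and satisfies \eqref{hom}. The intersection forms agree, so $E^\ga\Delta_{\al\be\ga}=0$. Applying $\p_\delta$ gives
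\[
0=d_\delta\Delta_{\al\be\delta}+E\Delta_{\al\be\delta}=(2-d_\al-d_\be)\,\Delta_{\al\be\delta}.
\]
As $d_\al<1$ for $\al\ne k,k+1$, only components with all indices in $\{k,k+1\}$ can be nonzero. Those with an index $k$ vanish, because the two structures have the same unity and metric. Finally $0=E^\ga\Delta_{k+1,k+1,\ga}=t^{k+1}\Delta_{k+1,k+1,k+1}$. Thus $\Delta=0$.
\end{proof}

\subsection{Examples}
The proof also computes the potential. For $\ga\ne k,k+1$, the difference $\p_\ga F-\eta_{\ga\ga^*}\theta^{\ga^*}$ (no summation) is affine and homogeneous of degree $2-d_\ga>1$, so it is zero. Hence \eqref{theta} determines $F$ up to a quadratic form in $t^k,t^{k+1}$. In the examples we write $t_\al$ for $t^\al$.

\begin{ex}
For $\tw^{(1,2)}(A_2)$ we have $\lm=z+w+t_1+t_2\,p/(z+p)$ and
\[
\xi_2=\tfrac12t_1^2+t_2p+pq,\qquad \zeta_2=\tfrac12(t_1+t_2)^2-t_2q+pq .
\]
The equations $\p_4F=\xi_2$ and $\p_3F=\zeta_2-\xi_2$ give
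\[
F=\tfrac12t_1^2t_4+t_1t_2t_3+\tfrac12t_2^2t_3+e^{t_4}-t_2e^{t_3}+t_2e^{t_4-t_3}+\tfrac12t_2^2\log t_2 .
\]
\end{ex}

\begin{ex}
For $\tw^{(1,2)}(A_3)$ we have $\lm=z+w^2+t_3w+t_1+t_2\,p/(z+p)$ and
\begin{align*}
\xi_2&=\tfrac12t_1^2+t_2p+t_3pq,\\
\zeta_3&=\tfrac12(t_1+t_2)t_3-\tfrac1{24}t_3^3+pq-t_2q,\\
\zeta_4&=\tfrac12(t_1+t_2)^2+t_3(pq-t_2q)+t_2q^2 .
\end{align*}
The equations $\p_5F=\xi_2$, $\p_4F=\zeta_4-\xi_2$ and $\p_3F=\zeta_3$ give
\begin{align*}
F={}&\tfrac12t_1^2t_5+t_1t_2t_4+\tfrac12t_2^2t_4+\tfrac14(t_1+t_2)t_3^2-\tfrac1{96}t_3^4\\
&+t_3e^{t_5}-t_2t_3e^{t_4}+t_2e^{t_5-t_4}+\tfrac12t_2e^{2t_4}+\tfrac12t_2^2\log t_2 .
\end{align*}
\end{ex}

Both potentials agree with those listed in \cite{Zuo}.

\section{The orbit space $\M$ and the Hurwitz space $\mathbb M_{k,m+1,1}$}

It remains to compare normalizations. On the space of the functions \eqref{Lam}, at the points where the pole $e^{i\varphi}=a_{l+2}$ does not cancel, the invariant metric, intersection form, multiplication and Euler field used in \cite{Zuo} are given by
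\begin{align*}
\tilde\eta(X,Y)&=(-1)^{k+1}\sum\res\frac{X\Lambda\;Y\Lambda}{\Lambda_\varphi}\,d\varphi,&
\tilde g(X,Y)&=-\sum\res\frac{X\Lambda\;Y\Lambda}{\Lambda\,\Lambda_\varphi}\,d\varphi,\\
\tilde c(X,Y,Z)&=-\sum\res\frac{X\Lambda\;Y\Lambda\;Z\Lambda}{\Lambda_\varphi}\,d\varphi,&
\tilde E&=\sum_{j=1}^{l+1}\frac jk\,a_j\frac{\p}{\p a_j}+\frac1k\,a_{l+2}\frac{\p}{\p a_{l+2}}.
\end{align*}
The sums run over the zeros of $\Lambda_\varphi$ modulo $2\pi$.

\begin{thm}\label{hur}
The formulae
\[
a_j=(-1)^j\sigma_j(z_1,\dots,z_{l+1})\quad(1\le j\le l+1),\qquad a_{l+2}=p
\]
define an unramified covering $\M\to\mathbb M_{k,m+1,1}$ of degree $m$, under which $\eta,ds^2,c,E$ correspond to $\tilde\eta,\tilde g,\tilde c,\tilde E$. In particular, it is a local isomorphism of Frobenius manifolds.
\end{thm}

\begin{proof}
By \eqref{sig}, a point $a$ determines $p$ and $q^m$, and each of the $m$ choices of $q$ determines $y^1,\dots,y^l$. This proves the first claim.

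Put $e^{i\varphi}=-z$. Lemma~\ref{fac} gives $\Lambda=(-1)^k\lm$, so $d\varphi/\Lambda_\varphi=(-1)^{k+1}d\psi/\lm'$. The three residue formulae become \eqref{eta}, Proposition~\ref{int} and \eqref{c}. Finally, \eqref{sig} shows that $\deg a_j=j/k$ for $j\le l+1$, and $\deg a_{l+2}=1/k$. So $E$ corresponds to $\tilde E$.
\end{proof}

\section{Conclusions}

Both main theorems of \cite{Zuo} follow from the three expansions in Lemma~\ref{exp} and the equation in Lemma~\ref{key}. The proof of that equation uses only that the curve is a sphere, that the product satisfies \eqref{prod}, and that the first coefficients of $\psi$ at each pole are affine in the coordinates. This suggests two questions.
\begin{itemize}
\item Does the comparison of coefficients also shorten the description in \cite{PS,PvG} of the potentials with several movable poles, or with poles of higher order?
\item Can the extended affine Weyl groups of types $B$, $C$ and $D$ in \cite{DSZZ} be treated in the same way?
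\end{itemize}

\end{document}
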